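\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{teoalpha}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathbb W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\AbC}{\operatorname{Ab}^{i,\mathrm{Ch}}}
\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}

\title{Chow varieties and algebraic representatives in arbitrary codimension}
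\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achter, Casalaina-Martin and Vial constructed universal regular homomorphisms for cycles of codimension $1$, of codimension $2$ and of dimension $0$. We show that a universal homomorphism exists in every codimension, over any perfect field, once regularity is tested on the Chow varieties themselves rather than only on smooth parameter spaces. Over the complex numbers it is Walker's Abel--Jacobi map, which thus has a purely algebraic characterization. In positive characteristic its dimension is bounded in terms of the slopes of crystalline cohomology. In characteristic zero it exists in families, commutes with dominant base change, and agrees with the usual algebraic representative in the three known cases.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

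The Picard and Albanese varieties of a smooth projective variety are characterized by universal properties, and this is what makes them available over an arbitrary field. For cycles of intermediate dimension the Abel--Jacobi map is defined by integration, and it is an old problem to characterize it algebraically.

Let $X$ be a smooth projective variety of dimension $d$ over an algebraically closed field $k$, and let $\A^i(X)\subseteq\CH^i(X)$ be the subgroup of algebraically trivial classes. Following Samuel, a homomorphism $\phi:\A^i(X)\to A(k)$ to an abelian variety is \emph{regular} if $t\mapsto\phi(Z_t-Z_{t_0})$ is a morphism for every family of cycles $Z$ on a \emph{smooth} pointed variety $(T,t_0)$. An \emph{algebraic representative} is an initial regular homomorphism. It exists classically for $i=1,d$, and for $i=2$ by Murre \cite{Mur}; see also \cite{Kahn}. Achter, Casalaina-Martin and Vial \cite[Thms.~1--4]{ACMV} take these three cases to arbitrary fields and to families, prove base change theorems, and compare the result with the intermediate Jacobian.

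For $3\le i\le d-1$ much less is known. The Abel--Jacobi map need not be universal \cite{OS}. It lifts to a regular homomorphism
\[
\psi_W:\A^i(X)\longrightarrow J_W^{2i-1}(X):=J\big(N^{i-1}H^{2i-1}(X,\Z(i))\big),
\]
where $N^\bullet$ is the coniveau filtration \cite{Wal,Suz}, and this lift descends to any field of definition \cite{ACMVw}. Suzuki asks whether $\psi_W$ is universal \cite[Question~3.1]{Suz}. Chen and Hu prove that an algebraic representative exists over $\C$ when a certain quotient of Lawson homology has finite rank \cite[Thm.~1.5]{CH}, while Kahn has conjectured that in general none exists (see \cite[\S1]{CH}). Universal objects are known in every codimension if one works modulo incidence equivalence \cite{Sai}, or with \'etale motivic cohomology in place of Chow groups \cite[Thm.~3.5]{Gei}.

Here we keep the Chow groups and let the parameter space be the Chow variety, with its singularities. Call a regular homomorphism $\phi$ \emph{Chow-regular} if $Z\mapsto\phi(Z-Z_0)$ is a morphism on each connected component of the reduced Chow variety of $X$, where $Z_0$ is a point of that component. In positive characteristic the Chow variety depends on the projective embedding, and we allow Veronese re-embeddings (Definition~\ref{D:chow}). In characteristic zero, any regular homomorphism is a morphism on the seminormalization of the Chow variety, so the new condition is an infinitesimal one. Our first result is that it suffices for existence.

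\begin{teoalpha}\label{T:1}
Let $X$ be a smooth projective variety of dimension $d$ over a perfect field $K$, and let $1\le i\le d$. There is an initial Chow-regular homomorphism
\[
\mathscr A^i_{X/K}\longrightarrow\AbC_{X/K}.
\]
Its formation commutes with extensions of perfect fields, and $2\dim\AbC_{X/K}\le b_{2i-1}(X)$. In positive characteristic, $2\dim\AbC_{X/K}$ is at most the number of slopes of $H^{2i-1}_{\mathrm{cris}}(X)$ in the interval $[i-1,i]$, counted with multiplicity.
\end{teoalpha}

Here $\mathscr A^i_{X/K}$ is the functor of families of algebraically trivial cycles of \cite[\S1]{ACMV}. Over $\C$ we identify the universal object, including its lattice.

\begin{teoalpha}\label{T:2}
Let $X$ be a smooth complex projective variety and let $\phi:\A^i(X)\to A(\C)$ be a regular homomorphism. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\phi=h\circ\psi_W$ for a unique homomorphism of abelian varieties $h:J^{2i-1}_W(X)\to A$.
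\item $\phi$ is Chow-regular.
\item If the Chow point of a family $Z$ of effective cycles on a smooth pointed curve $(T,0)$ has zero derivative at $0$, then so does $t\mapsto\phi(Z_t-Z_0)$.
\end{enumerate}
In particular $\AbC_{X/\C}=J^{2i-1}_W(X)$ for every $i$.
\end{teoalpha}

In families, we call a regular homomorphism Chow-regular if its generic fiber is.

\begin{teoalpha}\label{T:3}
Let $S$ be an integral regular Noetherian scheme which is either a $\Q$-scheme, or one-dimensional with function field of characteristic zero. Let $X\to S$ be smooth and projective of relative dimension $d$, and let $1\le i\le d$. There is an initial Chow-regular homomorphism $\mathscr A^i_{X/S}\to\AbC_{X/S}$ to an abelian $S$-scheme. Moreover:
\begin{enumerate}[label=(\roman*)]
\item For any dominant morphism $S'\to S$ of such schemes, $\AbC_{X_{S'}/S'}\cong(\AbC_{X/S})_{S'}$ canonically.
\item Along any embedding $\kappa(S)\hookrightarrow\C$, it becomes Walker's Abel--Jacobi map.
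\item For $i=1,2,d$ every regular homomorphism is Chow-regular, so that $\AbC_{X/S}$ is the algebraic representative of \cite{ACMV}.
\end{enumerate}
\end{teoalpha}

For projective families in characteristic zero, the existence and base change statements of \cite[Thm.~2]{ACMV} are therefore the cases $i=1,2,d$ of a theorem that holds for all $i$. Part (iii) uses Murre's theorem. The remaining statement of \emph{loc.\ cit.}, bijectivity on torsion, cannot extend, because $\A^3(X)[\ell]$ may be infinite \cite{Sch}.

Two questions are left open. We do not decide whether there is an initial object among \emph{all} regular homomorphisms; Theorem~\ref{T:2} shows that any failure of $\psi_W$ to be one is visible to first order on a Chow variety. In positive characteristic we recover the Picard and Albanese varieties (Proposition~\ref{P:pic}), but we do not know whether Murre's homomorphism for $i=2$ is Chow-regular.

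\medskip

Murre bounds the dimension of a regular quotient by means of torsion cycles. As that is impossible in higher codimension, we use formal curves instead. The main step (Theorem~\ref{T:key}) concerns a one-parameter family of cycles whose class in Milnor $K$-cohomology is constant to order $n$. We show that, up to a constant cycle, it is rationally equivalent to a difference of two effective families whose Chow points agree to order $n$.

The description of tangent vectors to Chow groups by $K$-cohomology is due to Bloch \cite{Bl75}, and its Cartier-theoretic form to Bloch and Stienstra \cite{Bl77,Sti}. The use of arcs and of the Cousin complex, and the idea of realizing infinitesimal rational equivalences geometrically, come from Green and Griffiths \cite{GG}, who work mainly on surfaces; see also \cite{Ang,DHY}. What we need is such a realization in all codimensions, to all orders and in all characteristics (Proposition~\ref{P:lift}), together with its effect on Chow forms (Proposition~\ref{P:form}).

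\subsection*{Notation and Conventions}
The letter $k$ denotes an algebraically closed field. The variety $X$ is smooth, projective and geometrically connected of dimension $d$, with a fixed projective embedding. We fix $1\le i\le d$ and set $j=d-i$. We write $X^{(c)}$ for the set of points of codimension $c$. Cohomology of sheaves on schemes is Zariski cohomology.

We often use the following fact \cite[1.6.2, 1.6.3]{Mur}, \cite[Lem.~4.7]{ACMV}. Over a perfect field, the image of a regular homomorphism $\phi$ is an abelian subvariety $A'$, and there are an integer $r\geq1$ and a cycle $Z\in\CH^i(A'\times X)$ with $\phi(Z_a-Z_0)=ra$ for all geometric points $a$. Such a $Z$ is called \emph{miniversal}.

\section{Chow-regular homomorphisms}

\subsection{The definition}
Let $X$ be defined over $k$. Given an embedding $X\subseteq\mathbb P^N$, put $G=(\check{\mathbb P}^N)^{j+1}$ and
\begin{equation}\label{E:inc}
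I=\{(x,H_0,\dots,H_j)\in X\times G: x\in H_0\cap\dots\cap H_j\},
\end{equation}
with projections $\pi_X$ and $\pi_G$. The \emph{Chow form} $F_Z$ of an effective $j$-cycle $Z$ is an equation for the divisor $\pi_{G*}\pi_X^*Z$. Its class up to scalars is the \emph{Chow point} of $Z$. Chow forms are multiplicative in $Z$ and commute with specialization.

For $m,e\ge1$, let $\Chow_m^{(e)}(X)$ be the reduced projective scheme of effective $j$-cycles of degree $m$, embedded in a product of projective spaces by their Chow points for the first $e$ Veronese embeddings of $X$. Thus $\Chow^{(1)}_m(X)$ is the classical Chow variety. The projections $\Chow_m^{(e+1)}(X)\to\Chow_m^{(e)}(X)$ are homeomorphisms. In characteristic zero they are isomorphisms, since over $\C$ the Chow variety for any embedding is isomorphic to Barlet's reduced cycle space \cite[Ch.~IV]{Ba75}.

\begin{dfn}\label{D:chow}
A regular homomorphism $\phi:\A^i(X)\to A(k)$ is \emph{Chow-regular} if for every $m$ there is an $e$ such that, on each pointed connected component $(C,Z_0)$ of $\Chow^{(e)}_m(X)$, the map $Z\mapsto\phi(Z-Z_0)$ is induced by a morphism $C\to A$. A regular homomorphism over a perfect field is Chow-regular if it is so over the algebraic closure.
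\end{dfn}

The class of Chow-regular homomorphisms is stable under finite products and under composition with homomorphisms of abelian varieties. Since $C$ is reduced, it is also stable under replacing the target by the image.

\subsection{Abel--Jacobi maps}
The next statement is a standard consequence of Barlet's work.

\begin{pro}\label{P:AJ}
If $k=\C$, the Abel--Jacobi map and Walker's map $\psi_W$ are Chow-regular.
\end{pro}

\begin{proof}
Fix an effective cycle $Z_0$. Its support has a basis of open neighborhoods $U$ that are $j$-complete \cite{Ba80a}, so that $H^q(U,\Omega^a)=0$ for $q>j$. Take $U$ inside a neighborhood that retracts onto $|Z_0|$. A closed $(2j+1)$-form $\omega$ on $X$ lying in $F^{j+1}$ then satisfies $\omega|_U=d\beta$ for some $\beta$.

If $\beta\in F^a$ with $a\le j$, the component $\beta^{a,2j-a}$ is $\bar\partial$-closed. When $a<j$ it is $\bar\partial$-exact, and can be removed by changing $\beta$ by an exact form. So we may assume $\beta\in F^j$ and $\bar\partial\beta^{j,j}=0$. For $Z$ near $Z_0$, the cycle $Z-Z_0$ bounds a chain $c$ in $U$, and
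\[
\int_c\omega=\int_Z\beta^{j,j}-\int_{Z_0}\beta^{j,j}.
\]
Integration of a $\bar\partial$-closed $(j,j)$-form is a holomorphic function on the cycle space \cite{Ba80b}. Hence the Abel--Jacobi map is holomorphic on each component $C$ of the Chow variety.

A regular homomorphism is continuous on $C$, because it becomes a morphism on a resolution of $C$, and a proper surjection is a quotient map. Thus $\psi_W$ is a continuous lift of a holomorphic map through an isogeny, and is holomorphic. Both maps are algebraic by GAGA.
\end{proof}

\subsection{Picard and Albanese varieties}
The following proposition supplies Chow-regular homomorphisms in every characteristic. It is not used in the proofs of the main theorems.

\begin{pro}\label{P:pic}
Let $Y$ be a smooth projective variety and $z\in\CH^{j+1}(X\times Y)$. A nonzero multiple of $z_*:\A^i(X)\to\Pic^0(Y)_{\mathrm{red}}(k)$ is Chow-regular. The Abel map $(i=1)$ and the Albanese map $(i=d)$ are themselves Chow-regular.
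\end{pro}

\begin{proof}
Restriction to a sufficiently ample smooth complete intersection curve is a closed immersion on $\Pic^0(Y)_{\mathrm{red}}$, so we may assume that $Y$ is a curve. By quasi-compactness and \'etale descent, it suffices to work on an \'etale neighborhood of a given cycle $Z_0$, with $e$ as large as we like.

Let $V\subseteq X\times Y$ be a subscheme of pure codimension $j+1$ that meets $|Z_0|\times Y$ in a finite set $P$ and is a local complete intersection at $P$. We claim that $Z\mapsto V_*Z\in\Pic(Y)$ is a morphism near $Z_0$. This is clear if $P$ is empty. Otherwise choose general sections $f_0,\dots,f_j$ of $\mathcal I_V\otimes(\cO(e)\boxtimes M)$, with $e$ large and $M$ sufficiently ample. Their zero scheme $V'$ agrees with $V$ near $P$, and meets $|Z_0|\times\mathrm{pr}_Y(P)$ only in $P$.

The equation $F_Z(f_0(y),\dots,f_j(y))=0$, formed with the $e$-th Veronese embedding, defines a relative Cartier divisor $D\subseteq U\times Y$ over a neighborhood $U$ of $Z_0$. After an \'etale localization, $D=D_1\sqcup D_2$, where $D_1$ is the part that specializes into $\mathrm{pr}_Y(P)$. By properness we may shrink $U$ so that, for all $Z\in U$, the points of $(|Z|\times Y)\cap V'$ over $D_1$ lie in the open set where $V'=V$, and no point of $(|Z|\times Y)\cap V$ lies over $D_2$. The fiber of $D_1$ at $Z$ is then $V_*Z$, which proves the claim.

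Since globally generated bundles generate $K_0$, the group $\CH^{j+1}(X\times Y)_\Q$ is spanned by pull-backs of Schubert classes along morphisms to Grassmannians. By \cite{Kle}, the preimage of a general translate of a Schubert variety meets $|Z_0|\times Y$ in finitely many points, all lying over its smooth locus. The claim applies to this preimage, and gives the first assertion.

No multiple is needed in the two remaining cases. For $i=1$, take for $V$ the graph of the inclusion of a sufficiently ample complete intersection curve $Y\subseteq X$ not contained in $|Z_0|$. For $i=d$, the Albanese map is induced by the Poincar\'e divisor, which is a difference of very ample divisors.
\end{proof}

\section{Base change and descent along field extensions}

The arguments of this section adapt those of \cite[Thm.~2.2]{Sai}, \cite[Prop.~2.1]{Mur} and \cite[\S\S3, 5]{ACMV}.

\begin{pro}[Saito's criterion]\label{P:saito}
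If the targets of the surjective Chow-regular homomorphisms on $\A^i(X)$ have bounded dimension, then $\AbC_{X/k}$ exists.
\end{pro}

\begin{proof}
Choose a surjective Chow-regular $\phi_0$ whose target $A_0$ has maximal dimension $g$, and a miniversal cycle for it, with integer $r$. Suppose $\phi_0=h\circ\phi$, with $\phi$ surjective and Chow-regular, with target $A$. Then $h$ is an isogeny through which multiplication by $r$ on $A_0$ factors, so $\deg h\le r^{2g}$. Choose $\phi$ with $\deg h$ maximal. For any Chow-regular $\psi$, the image of $(\phi,\psi)$ projects to $A$ by an isogeny, which has degree one by maximality. So $\psi$ factors through $\phi$, and does so uniquely as $\phi$ is surjective.
\end{proof}

\begin{pro}\label{P:bc}
Let $\Omega/k$ be an extension of algebraically closed fields.
\begin{enumerate}[label=(\roman*)]
\item If $\phi$ is Chow-regular on $X$, its base change $\phi_\Omega$ is Chow-regular on $X_\Omega$.
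\item If $\AbC_{X/k}$ exists, its base change to $\Omega$ is $\AbC_{X_\Omega/\Omega}$.
\end{enumerate}
\end{pro}

\begin{proof}
The components of $\Chow_m^{(e)}(X_\Omega)$ are the base changes $C_\Omega$ of those of $\Chow_m^{(e)}(X)$. By stratifying $C$ and passing to covers, we find a surjection $T\to C$ from a smooth $k$-scheme of finite type carrying a family of cycles with the prescribed fibers. If $\phi$ is given on $C$ by a morphism $f$, pulling back to $T_\Omega$ shows that $\phi_\Omega$ is given by $f_\Omega$. This proves (i).

Let $\psi$ be Chow-regular on $X_\Omega$ with target $B$. Let $\tau:(B_0)_\Omega\to B$ be the $\Omega/k$-trace, which is injective on points \cite[Thm.~6.12]{Con}. By \cite[Lem.~3.2]{ACMV}, $\psi=\tau\circ(\psi_0)_\Omega$ for a regular homomorphism $\psi_0$ on $X$ with target $B_0$. The Albanese variety of the reduced connected proper scheme $C$ commutes with extension of the base field (Grothendieck--Conrad; see \cite{ACMVa}). Therefore the pointed morphism $C_\Omega\to B$ defined by $\psi$ equals $\tau\circ f_\Omega$ for some morphism $f:C\to B_0$. By injectivity of $\tau$, the morphism $f$ induces $\psi_0$ on points. Thus $\psi_0$ is Chow-regular and factors through $\AbC_{X/k}$. The resulting factorization of $\psi$ is unique, because surjectivity is preserved by base change, as a miniversal cycle shows.
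\end{proof}

\begin{pro}\label{P:gal}
Let $X$ be defined over a perfect field $K$. If $\AbC_{X_{\bar K}/\bar K}$ exists, then $\AbC_{X/K}$ exists and is a model of it.
\end{pro}

\begin{proof}
Write $\phi:\A^i(X_{\bar K})\to A(\bar K)$ for the initial Chow-regular homomorphism. Its Galois conjugates are also initial. Hence $A$ carries a unique semilinear Galois action for which $\phi$ is equivariant.

A model of a miniversal cycle over a finite extension $K'/K$ gives an abelian variety $B$ over $K'$ and a $\operatorname{Gal}(\bar K/K')$-equivariant surjection $B_{\bar K}\to A$. The kernel descends to $K'$, so the action on $A$ is continuous. As $A$ is projective, it descends to $K$. Regular homomorphisms over $K$ are the same as equivariant ones over $\bar K$ \cite[Lem.~3.4]{ACMV}. Finally, the factorization of an equivariant Chow-regular homomorphism through $\phi$ is equivariant, by uniqueness.
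\end{proof}

\section{Arcs of cycles and Milnor $K$-theory}

\subsection{Arcs and their classes}
Let $O$ be the henselization of $k[t]$ at $(t)$. For $n\ge0$ and a $k$-algebra $R$, write $R_n=R[t]/(t^{n+1})$, and similarly $X_n$ for schemes.

An \emph{arc} of codimension $c$ is a codimension-$c$ cycle $\alpha$ on $X_O$ all of whose components are flat over $O$. It is the germ of a family of cycles on a smooth pointed curve. We write $\alpha_0$ for its special fiber, and $|\alpha|_0$ for the closed set $|\alpha|\cap X$, which has pure codimension $c$ in $X$. Two arcs are \emph{rationally equivalent} if their generic fibers are. If $\phi$ is regular and $\alpha$ has codimension $i$, let
\[
\phi[\alpha]\in\ker\big(A(O)\to A(k)\big)
\]
be the germ of $s\mapsto\phi(\alpha_s-\alpha_0)$. It is additive in $\alpha$. It vanishes on constant arcs and, by specialization, on rationally trivial ones.

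Let $\cK_q$ be the Milnor $K$-sheaf of $X_O$. It has a Gersten resolution \cite{Kerz}, so an arc has a class $\cl(\alpha)\in H^c_{|\alpha|}(X_O,\cK_c)$. Let $\cK_{q,n}$ be the Milnor $K$-sheaf of $X_n$, viewed on $X$. The projection $X_n\to X$ gives a splitting
\[
\cK_{q,n}=\cK_{q,0}\oplus\cR_{q,n},\qquad\cR_{q,n}:=\ker(\cK_{q,n}\to\cK_{q,0}).
\]
Symbols are skew-symmetric, since the residue fields are infinite. So $\cR_{q,n}$ is locally generated by the symbols $\{1+\varepsilon,b_2,\dots,b_q\}$ with $\varepsilon\in(t)$.

For an abelian sheaf $\cF$ on $X$, consider the Cousin complex
\[
C^c(\cF)=\bigoplus_{x\in X^{(c)}}H^c_x(\cF),\qquad\partial:C^c(\cF)\to C^{c+1}(\cF).
\]
By Grothendieck's vanishing theorem, $H^a_x(\cF)=0$ for $x\in X^{(c)}$ and $a>c$. So $C^\bullet(\cF)$ is the top row of the coniveau spectral sequence. This has three consequences, valid for any $\cF$.
\begin{enumerate}[label=(C\arabic*)]
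\item For $x\in X^{(c)}$, the functor $H^c_x$ on sheaves on $\Spec\cO_{X,x}$ is right exact. It also commutes with direct sums.
\item For $x\in X^{(c+1)}$, the $x$-component $C^c(\cF)\to H^{c+1}_x(\cF)$ of $\partial$ is surjective. Indeed its cokernel is $H^{c+1}(\Spec\cO_{X,x},\cF)=0$.
\item If $Z$ is closed of codimension $c$ and a class in $H^c_Z(X,\cF)$ vanishes in $H^c(X,\cF)$, then its image in $C^c(\cF)$ is a boundary. Indeed no higher differential has target in the top row.
\end{enumerate}
We write $\cl_n(\alpha)$ for the restriction of $\cl(\alpha)$ to $H^c_{|\alpha|_0}(X,\cK_{c,n})$, and also for its image in $C^c(\cK_{c,n})$.

\subsection{Generators for the relative $K$-sheaf}

\begin{lem}\label{L:gen}
Let $x\in X$, $R=\cO_{X,x}$ and $c\ge1$. The map of sheaves on $\Spec R$
\[
\bigoplus_{u\in R_n^\times}\cR_{c,n}\longrightarrow\cR_{c+1,n},\qquad(b_u)\longmapsto\sum b_u\cdot\{u\},
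\]
is surjective.
\end{lem}

\begin{proof}
Let $R'$ be the localization of $R$ at a prime. Let $N\subseteq K_2^M(R'_n)$ be the subgroup generated by the symbols $\{1+\varepsilon,u\}$ with $\varepsilon\in tR'_n$ and $u\in R_n^\times$. It suffices to prove that $\{1+\delta,b\}\in N$ for all $\delta\in tR_n'$ and all units $b$ of $R'_n$. We may assume $R'\ne R$.

Suppose that $b$ and $1-b$ are units of $R'_n$, let $\varepsilon\in tR'_n$, and put $\delta=b\varepsilon/(b-1)$. Then $1-b(1+\varepsilon)=(1-b)(1+\delta)$, and the Steinberg relation gives
\begin{equation}\label{E:st}
\{1+\delta,b\}=\{1+\varepsilon,1-b\}+\{1+\varepsilon,1+\delta\}.
\end{equation}
If $w$ and $w-1$ are units of $R_n$, taking $b=w/(w-1)$ shows that $\{1+\varepsilon,1+w\varepsilon\}\in N$. Therefore
\begin{equation}\label{E:ww}
\{1+w\theta,1+w'\theta\}\in N\qquad\text{for }\theta\in tR'_n\text{ and }w,\ w',\ w-w'\in R_n^\times.
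\end{equation}

We next show that $\{1+\varepsilon,1+\delta\}\in N$ for all $\varepsilon,\delta\in tR'_n$, by descending induction on the sum of their $t$-adic orders. There is nothing to prove if one of them is zero. Otherwise choose $f\in\mathfrak m_R$, invertible in $R'$, such that with $\theta=t/f$ we have $\varepsilon=v\theta$ and $\delta=v'\theta$ for some $v,v'\in\mathfrak m_RR_n$. Choose distinct $a,a'\in k^\times$. By \eqref{E:ww} and bilinearity, $N$ contains the symbol with entries
\[
\frac{1+(a+v)\theta}{1+a\theta}=1+\frac{\varepsilon}{1+a\theta}\qquad\text{and}\qquad\frac{1+(a'+v')\theta}{1+a'\theta}=1+\frac{\delta}{1+a'\theta}.
\]
These entries differ from $1+\varepsilon$ and $1+\delta$ by factors that are congruent to $1$ to a higher order. This completes the induction.

Every unit of $R'_n$ is the product of an element of $1+tR'_n$ and a quotient of two elements of $R$ that are invertible in $R'$. So it remains to treat $\{1+\delta,b\}$ with $b\in\mathfrak m_R$ invertible in $R'$. In that case $1-b\in R^\times$, and both terms on the right of \eqref{E:st} lie in $N$.
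\end{proof}

\subsection{Lifting infinitesimal rational equivalences}

\begin{lem}\label{L:div}
Let $Y=\sum m_aY_a$ be an arc of codimension $c$, and let $u$ be a rational function on $X_O$ that is a unit at every generic point of $|Y|_0$. Then $\dv_Y(u):=\sum m_a\dv(u|_{Y_a})$ is a rationally trivial arc, and
\[
\cl_n(\dv_Y(u))=\pm\,\partial\big(\cl_n(Y)\cdot\{u\}\big)\quad\text{in }C^{c+1}(\cK_{c+1,n}).
\]
The component of $\cl_n(Y)\cdot\{u\}$ at a generic point $y$ of $|Y|_0$ depends only on the image of $u$ in the Artinian ring $\cO_{|Y|,y}/(t^{n+1})$.
\end{lem}

\begin{proof}
The closed set $D=|Y|\cap|\dv u|$ contains no component of $|Y|_0$, and hence no component of $|Y|$. So $\dv_Y(u)$ is defined and has no vertical component, and $D\cap X$ has codimension at least $c+1$ in $X$. The product $\cl(Y)\cdot\{u\}$ is defined in $H^c_{|Y|\smallsetminus D}(X_O\smallsetminus D,\cK_{c+1})$. By the Gersten resolution, its boundary in $H^{c+1}_D(X_O,\cK_{c+1})$ is $\pm\cl(\dv_Y(u))$. Restriction to $X_n$ commutes with boundary maps, and the formula follows.

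For the last assertion, suppose that $u$ maps to $1$ in $\cO_{|Y|,y}/(t^{n+1})$. Then $u=u_1u_2$ in $\cO_{X_O,y}$, with $u_1=1$ on $|Y|$ and $u_2=1$ on $X_n$. The Gersten resolution embeds $H^c_{|Y|}(\Spec\cO_{X_O,y},\cK_{c+1})$ in $\bigoplus_a\kappa(Y_a)^\times$, and so $\cl(Y)\cdot\{u_1\}=0$. The product $\cl(Y)\cdot\{u_2\}$ restricts to zero on $X_n$.
\end{proof}

\begin{pro}\label{P:lift}
For every $c\ge0$ and every $\beta\in C^c(\cR_{c+1,n})$, there is a rationally trivial arc $\gamma$ of codimension $c+1$ with $\cl_n(\gamma)=\partial\beta$ in $C^{c+1}(\cK_{c+1,n})$.
\end{pro}

\begin{proof}
We use induction on $c$. If $c=0$, then $\beta\in1+t\,k(X)_n$. Lift it to a rational function $u$ and apply Lemma~\ref{L:div} with $Y=X_O$.

Let $c\ge1$. By Lemma~\ref{L:gen} and (C1), we may assume that $\beta=b\cdot\{v\}$, with $x\in X^{(c)}$, $b\in H^c_x(\cR_{c,n})$ nonzero, and $v\in\cO_{X_n,x}^\times$. By (C2) and the induction hypothesis, there is an arc $Y$ of codimension $c$ such that $\cl_n(Y)$ has $x$-component $b$. We have no control of its other components, and we remove them by the choice of $u$.

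By the Chinese remainder theorem, there is a unit $u$ of the semilocal ring of $X_O$ at the generic points $y$ of $|Y|_0$ whose image in $\cO_{|Y|,y}/(t^{n+1})$ is that of $v$ for $y=x$, and is $1$ for $y\ne x$. By Lemma~\ref{L:div}, $\cl_n(Y)\cdot\{u\}=\beta$, and we may take $\gamma=\pm\dv_Y(u)$.
\end{proof}

\subsection{Chow forms of arcs}
We use non-connective $K$-theory with supports, for which localization, excision, push-forward and the Zariski descent spectral sequence are established in \cite{TT}. For $x\in X^{(i)}$, put $X_{n,x}=\Spec\cO_{X_n,x}$. Since $H^a_x$ vanishes for $a>i$, the spectral sequence and the map from Milnor to Quillen $K$-theory give edge maps
\[
\epsilon_x:H^i_x(\cK_{q,n})\longrightarrow K_{q-i}(X_{n,x}\text{ on }x).
\]
Up to sign, they commute with multiplication by $k^\times=K_1(k)$. For an arc $\alpha=\sum m_aY_a$ of codimension $i$, write $[\cO_\alpha]=\sum m_a[\cO_{Y_a}]\in K_0(X_O\text{ on }|\alpha|)$.

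\begin{lem}\label{L:edge}
Up to a sign depending only on $i$, the restriction of $[\cO_\alpha]$ to $K_0(X_{n,x}\text{ on }x)$ is $\epsilon_x(\cl_n(\alpha))$.
\end{lem}

\begin{proof}
Consider the descent spectral sequence for $X_O$ with supports in $|\alpha|$. By the Gersten resolution, $H^a_{|\alpha|}$ of the Quillen $K$-sheaves vanishes for $a<i$. So $[\cO_\alpha]$ lies in the $i$-th step of the filtration. Its image in the $i$-th graded piece is $\pm\cl(\alpha)$, as one checks at the generic points of $|\alpha|$. The spectral sequence is compatible with restriction to $X_{n,x}$, where the $(i+1)$-st step of the filtration is zero.
\end{proof}

For $n=0$ the map $\epsilon_x:H^i_x(\cK_{i,0})\to K_0(X_{0,x}\text{ on }x)$ is an isomorphism of infinite cyclic groups, and the lemma says that $\cl_0(\alpha)$ is the class of the cycle $\alpha_0$. Thus $\cl_n(\alpha)$ lies in the summand defined by $\cR_{i,n}$ if and only if $\alpha_0=0$. Set
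\[
\cF_n:=\cR_{i,n}\big/\{k^\times\}\cdot\cR_{i-1,n}.
\]
In characteristic zero, this quotient replaces absolute differential forms by $k$-linear ones.

\begin{pro}\label{P:form}
Let $\beta,\beta'$ be effective arcs of codimension $i$ with $\beta_0=\beta_0'$. If $\cl_n(\beta-\beta')$ maps to zero in $C^i(\cF_n)$, then for every projective embedding of $X$ the Chow points of $\beta$ and $\beta'$ agree modulo $t^{n+1}$.
\end{pro}

\begin{proof}
We use the notation of \eqref{E:inc}. Normalize the Chow forms so that they have coefficients in $O$ and are nonzero modulo $t$. They have the same degree, so $F=F_\beta/F_{\beta'}$ defines a unit of $k(G)_n$. It suffices to show that $F$ lies in $\cO_{G_n,g}$ for every $g\in G^{(1)}$. Indeed the coefficients of the powers of $t$ in $F$ are then regular functions on $G$, hence constants.

Let $Z=|\beta|_0$. Write $G_{n,g}=\Spec\cO_{G_n,g}$, and let $I_{n,g}$ be its preimage in $I_n$. The set $\pi_X^{-1}(Z)$ has pure dimension $\dim G-1$. So it meets $I_{n,g}$ in a finite set of closed points $x'$, each of which is a generic point of $\pi_X^{-1}(Z)$ and lies over a generic point $x$ of $Z$. Pull-back, excision and push-forward give a $K_*(k)$-linear map
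\[
\Theta:\bigoplus_xK_*(X_{n,x}\text{ on }x)\to\bigoplus_{x'}K_*(I_{n,x'}\text{ on }x')=K_*(I_{n,g}\text{ on }\pi_X^{-1}Z)\to K_*(G_{n,g}\text{ on }g).
\]
The divisor of a generically acyclic perfect complex \cite{KnM} gives a homomorphism
\[
\operatorname{Div}:K_0(G_{n,g}\text{ on }g)\longrightarrow k(G)_n^\times/\cO_{G_n,g}^\times .
\]

Let $Y$ be a component of $\beta$ or $\beta'$. The perfect complex $R\pi_{G*}\pi_X^*\cO_Y$ on $G_O$ is acyclic at the generic point of the special fiber. Its divisor is $\pi_{G*}\pi_X^*Y$, as one sees at the codimension-one points of the regular scheme $G_O$. Both the complex and its divisor commute with base change to $G_n$. With Lemma~\ref{L:edge}, we obtain
\[
F^{\pm1}=\operatorname{Div}\,\Theta\Big(\sum_x\epsilon_x\big(\cl_n(\beta-\beta')\big)\Big)\quad\text{in }k(G)_n^\times/\cO_{G_n,g}^\times.
\]

By hypothesis and (C1), each component of $\cl_n(\beta-\beta')$ is a sum of products $\{a\}\cdot b$, with $a\in k^\times$ and $b\in H^i_x(\cR_{i-1,n})$. Such a product maps to $\pm\{a\}\cdot\Theta(\epsilon_xb)$, where $\Theta(\epsilon_xb)\in K_{-1}(G_{n,g}\text{ on }g)$. This group is zero. Indeed, in the exact sequence
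\[
K_0(G_{n,g})\to K_0(k(G)_n)\to K_{-1}(G_{n,g}\text{ on }g)\to K_{-1}(G_{n,g}),
\]
the first map is an isomorphism $\Z\to\Z$, and the last group equals $K_{-1}(\cO_{G,g})=0$ by nil-invariance. So $F$ is a unit at $g$.
\end{proof}

\subsection{The infinitesimal theorem}
For an arc $\alpha$ of codimension $i$, let
\[
\delta_n(\alpha)\in H^i(X,\cR_{i,n})
\]
be the class $\cl_n(\alpha-(\alpha_0)_O)$ with the supports forgotten. Here $(\alpha_0)_O$ is the constant arc.

\begin{teo}\label{T:key}
Suppose that $\delta_n(\alpha)$ maps to zero in $H^i(X,\cF_n)$. Then $\alpha-(\alpha_0)_O$ is rationally equivalent to a difference $\beta-\beta'$ of effective arcs whose Chow points agree modulo $t^{n+1}$ for every projective embedding of $X$.
\end{teo}

\begin{proof}
By (C3), the image of $\cl_n(\alpha-(\alpha_0)_O)$ in $C^i(\cF_n)$ is the boundary of an element of $C^{i-1}(\cF_n)$. By (C1), this element lifts to some $b\in C^{i-1}(\cR_{i,n})$. Proposition~\ref{P:lift} gives a rationally trivial arc $\gamma$ with $\cl_n(\gamma)=\partial b$. In particular $\gamma_0=0$. Write $\alpha-(\alpha_0)_O-\gamma=\beta-\beta'$ with $\beta,\beta'$ effective, and apply Proposition~\ref{P:form}.
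\end{proof}

\begin{cor}\label{C:key}
If $\phi$ is Chow-regular and $\delta_n(\alpha)=0$, then $\phi[\alpha]\equiv0\pmod{t^{n+1}}$.
\end{cor}

\begin{proof}
For every $e$, the arcs $\beta$ and $\beta'$ define $O$-points of one component of some $\Chow_m^{(e)}(X)$, and these points agree modulo $t^{n+1}$. So do their images in $A$. Finally $\phi[\alpha]=\phi[\beta]-\phi[\beta']$.
\end{proof}

\section{Chow-regular homomorphisms and intermediate Jacobians}

Suppose $\operatorname{char}k=0$. There is an isomorphism $\cR_{i,1}\cong\Omega^{i-1}_{X/\Q}$ given by
\[
\{1+at,b_2,\dots,b_i\}\longmapsto a\,\dlog b_2\wedge\dots\wedge\dlog b_i.
\]
This is due to van der Kallen for $i=2$; see \cite{GO} for the general case. It induces $\cF_1\cong\Omega^{i-1}_{X/k}$. The map consists of applying $\dlog$, contracting with $\partial/\partial t$ and setting $t=0$, and $\dlog$ sends $\cl$ to the cycle class in Hodge cohomology.

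Consequently, if $\alpha$ is a germ of a family $\Gamma$ on a smooth projective curve $T$, the image of $\delta_1(\alpha)$ in $H^i(X,\Omega^{i-1}_{X/k})$ is obtained, up to sign, by contracting $\partial/\partial t$ with the component of $[\Gamma]$ in
\begin{equation}\label{E:kun}
H^0(T,\Omega^1_T)\otimes H^i(X,\Omega^{i-1}_X).
\end{equation}
Over $\C$, this component is the differential of the Abel--Jacobi map of the family.

\begin{proof}[Proof of Theorem~\ref{T:2}]
The implication (i)$\Rightarrow$(ii) is Proposition~\ref{P:AJ}, and (ii)$\Rightarrow$(iii) is the chain rule. Assume (iii).

We first show that $\phi$ is constant on any family $\Gamma$, over a smooth connected projective curve, on which the Abel--Jacobi map is constant. For such a family the component in \eqref{E:kun} is zero. So Theorem~\ref{T:key}, with $n=1$, applies to each germ $\alpha$ of $\Gamma$, and gives arcs $\beta,\beta'$. Let $\beta''$ be obtained from $\beta'$ by the substitution $t\mapsto-t$. Up to a unit of $O$, the Chow form of $\beta+\beta''$ is congruent to
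\[
F_\beta(t)F_\beta(-t)\equiv F_\beta(0)^2\pmod{t^2}.
\]
By (iii), $\phi[\beta]+\phi[\beta'']$ has zero derivative. Hence so does $\phi[\alpha]=\phi[\beta]-\phi[\beta']$. As this holds at every point of the curve, $\phi$ is constant on $\Gamma$.

Let $A'\subseteq A\times J^{2i-1}_W(X)$ be the image of $(\phi,\psi_W)$, and let $Z$ be a miniversal cycle on $A'$, with integer $r$. Let $B$ be the identity component of the kernel of the second projection of $A'$. The Abel--Jacobi map is constant on the restriction of $Z$ to any curve mapping to $B$. Therefore $\phi$ is constant there too, and $rb=0$ for all $b\in B$. So $B=0$. Since $\psi_W$ is surjective, $A'\to J_W^{2i-1}(X)$ is an isogeny.

To see that it has degree one, we argue as in \cite[Thm.~1.5]{CH}. Give the group $\mathcal Z_j(X)_{\mathrm{alg}}$ of algebraically trivial cycles the topology induced by the Chow varieties. Regular homomorphisms are continuous on it, as noted in the proof of Proposition~\ref{P:AJ}. Its fundamental group is the Lawson homology group $L_jH_{2j+1}(X)$. This group maps onto $N^{i-1}H^{2i-1}(X,\Z(i))$ by \cite[Prop.~2.8]{Wal}, and therefore $\psi_W$ is surjective on fundamental groups; see also \cite[(2.5)]{CH}. Since $\psi_W$ lifts continuously to $A'$, the isogeny is an isomorphism. Thus $A'$ is the graph of a homomorphism $h$ as in (i). It is unique because $\psi_W$ is surjective.
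\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1} in characteristic zero]
The variety $X_{\bar K}$ has a model over an algebraically closed subfield $k_0\subseteq\bar K$ that embeds in $\C$. By Proposition~\ref{P:bc}(i) and Theorem~\ref{T:2}, the target of any surjective Chow-regular homomorphism over $k_0$ has dimension at most $\dim J_W^{2i-1}\le\frac12b_{2i-1}(X)$. Propositions~\ref{P:saito}, \ref{P:bc}(ii) and~\ref{P:gal} now give existence over $k_0$, over $\bar K$ and over $K$ in turn. Compatibility with extensions of $K$ can be checked over the algebraic closures, where it is Proposition~\ref{P:bc}(ii).
\end{proof}

\section{Existence in positive characteristic}

Suppose $\operatorname{char}k=p>0$. Let $\W_n\Omega^q_X$ denote the big de Rham--Witt sheaves. Identify the additive group of the big Witt ring $\W(R)$ with $1+tR[[t]]$ by the map $w\mapsto\gamma(w)$ for which $\gamma(V_m[a])=1-at^m$.

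\subsection{The relative $K$-sheaf and de Rham--Witt forms}

\begin{lem}\label{L:RS}
There are maps $\cR_{i,n+1}\to\W_{n+1}\Omega^{i-1}_X\to\cR_{i,n}$, compatible as $n$ varies, whose composite is the restriction map. Under these maps, the substitution $t\mapsto at$, for $a\in k^\times$, corresponds to multiplication by $[a]$, and the substitution $t\mapsto t^p$ corresponds to $V_p$.
\end{lem}

\begin{proof}
We work with the local rings of $X\times\mathbb A^1$ along $t=0$, whose Milnor $K$-groups embed in that of the function field \cite{Kerz}. For $m\ge1$, let $\mathcal N^m$ be the sheaf generated by the symbols $\{1+at^m,b_2,\dots,b_i\}$ in which the $b_s$ are units. Define $\mathcal U^m$ in the same way, allowing also $b_s=t$. Then $\cR_{i,n}=\mathcal N^1/\mathcal N^{n+1}$. By \cite[Thm.~4.8]{RS} there is an isomorphism $\W_n\Omega^{i-1}_X\cong\mathcal U^1/\mathcal U^{n+1}$, given on local generators by
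\[
w\dlog[b_2]\cdots\dlog[b_i]\mapsto\{\gamma(w),b_2,\dots,b_i\},\qquad
dw\,\dlog[b_3]\cdots\dlog[b_i]\mapsto\pm\{\gamma(w),b_3,\dots,b_i,t\}.
\]

The two filtrations are interleaved, as in \cite[\S2]{RS}. Indeed, put $b=a(1+t)$. The Steinberg relation for $-t(1+b)$ gives
\[
\{1+at,t\}=-\{1+t,1+b\}-\{1+at,-(1+b)\}.
\]
Taking $a\in(t^m)$ shows that $\mathcal U^{m+1}\subseteq\mathcal N^m\subseteq\mathcal U^m$ for $m\ge1$. Also $\mathcal U^1=\mathcal N^1$, because any $1+at$ is a product of two such factors for which $1+b$ is a unit. These inclusions give the maps of the lemma.

The compatibilities are checked on the generators. For $t\mapsto at$, note that $\W_n\Omega^{i-1}_X$ is killed by a power of $p$ while $k^\times$ is $p$-divisible, so terms involving $\dlog[a]$ vanish. For $t\mapsto t^p$, use $V_pd=p\,dV_p$ and $V_p(\omega\dlog[b])=V_p(\omega)\dlog[b]$.
\end{proof}

\subsection{The dimension bound}

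\begin{pro}\label{P:slopes}
Let $\phi:\A^i(X)\to A(k)$ be surjective and Chow-regular, and let $C_p(\hat A)$ be the Cartier module of $p$-typical curves of the formal group of $A$. As a $W(k)[1/p]$-vector space with the operator $V$, the space $C_p(\hat A)\otimes\Q$ is a subquotient of $H^i(X,W\Omega^{i-1}_X)\otimes\Q$.
\end{pro}

\begin{proof}
Put $M_n=H^i(X,\W_n\Omega^{i-1}_X)$. This is a $\W(k)$-module of finite length, since $\W_n\Omega^{i-1}_X$ is a finite product of truncated $p$-typical de Rham--Witt sheaves. By Lemma~\ref{L:RS}, the classes $\delta_n(\alpha)$ define compatible homomorphisms $\rho_n$ from the group of codimension-$i$ arcs to $M_n$. Let $N_n$ be the image of $\rho_n$.

The substitutions $t\mapsto at$ and $t\mapsto t^p$ are flat endomorphisms of $O$. They act on arcs by pull-back, compatibly with $\cl$ and with $\alpha\mapsto\phi[\alpha]$. So $N_n$ is stable under all $[a]$. As $k$ is algebraically closed, every polynomial in $1+tk[t]$ is a product of factors $1-at$. Hence the $[a]$ generate each $\W_m(k)$ additively, and $N_n$ is a $\W(k)$-submodule of $M_n$.

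By Lemma~\ref{L:RS} and Corollary~\ref{C:key}, $\phi[\alpha]$ modulo $t^{n+1}$ depends only on $\rho_{n+1}(\alpha)$. We obtain homomorphisms
\[
\lambda_n:N_{n+1}\longrightarrow\hat A\big(k[t]/(t^{n+1})\big).
\]
In Cartier theory \cite{Zink}, the group of curves $C(\hat A)=\varprojlim\hat A(k[t]/(t^{n+1}))$ is a topological $\W(k)$-module, on which $[a]$ and $V_p$ act by the same two substitutions. So the $\lambda_n$ are $\W(k)$-linear, and their limit $\lambda:\varprojlim N_n\to C(\hat A)$ commutes with $V_p$.

Let $Z$ be a miniversal cycle, with integer $r$. Any point of $\hat A(k[t]/(t^{n+1}))$ lifts to some $x\in A(O)$. The closure $\alpha$ of a cycle representing the generic fiber of $x^*Z$ satisfies $\phi[\alpha]=rx$. So the image of $\lambda_n$ contains all multiples of $r$. As the $N_n$ have finite length, the Mittag-Leffler condition holds, and the image of $\lambda$ contains $r\,C(\hat A)$.

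Finally, apply the idempotent of $\W(k)=\prod_{p\nmid m}W(k)$ that corresponds to $m=1$. It commutes with $V_p$. It cuts out $C_p(\hat A)$ from $C(\hat A)$, and $H^i(X,W\Omega_X^{i-1})$ from $\varprojlim M_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1} in positive characteristic]
We work over $k=\bar K$. Let $m_s$ be the multiplicity of the slope $s$ in $H^{2i-1}_{\mathrm{cris}}(X)$. By \cite[II, 3.5]{Ill}, the space $H^i(X,W\Omega^{i-1}_X)\otimes\Q$ is the part of $H^{2i-1}_{\mathrm{cris}}(X)\otimes\Q$ with slopes in $[i-1,i)$, and $V$ has slope $i-s$ on the part of slope $s$.

For $A$ as in Proposition~\ref{P:slopes}, $\dim A$ is the length of $C_p(\hat A)/VC_p(\hat A)$, which is the sum of the slopes of $V$ on $C_p(\hat A)\otimes\Q$. Therefore
\[
\dim A\ \le\sum_{i-1\le s\le i}(i-s)\,m_s\ =\ \frac12\sum_{i-1\le s\le i}m_s .
\]
The equality holds because $m_s=m_{2i-1-s}$, by Poincar\'e duality and the hard Lefschetz theorem \cite{KaM}. We conclude by Propositions~\ref{P:saito}, \ref{P:bc} and~\ref{P:gal}.
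\end{proof}

\section{The relative setting}

With Theorems~\ref{T:1} and~\ref{T:2} in hand, the extension argument of \cite[\S8]{ACMV} applies in every codimension. Parameter spaces over $S$ are as in \cite[\S1]{ACMV}. They are regular, and each of their components is taken to dominate $S$.

\begin{proof}[Proof of Theorem~\ref{T:3}]
Let $\eta$ be the generic point of $S$. The generic fiber of a parameter space is smooth, since $\kappa(S)$ has characteristic zero. A rational $S$-map from a regular scheme to an abelian $S$-scheme is defined everywhere \cite[Prop.~4.5]{ACMV}. So for an abelian $S$-scheme $\mathcal B$, regular homomorphisms $\mathscr A^i_{X/S}\to\mathcal B$ correspond bijectively to regular homomorphisms $\mathscr A^i_{X_\eta/\eta}\to\mathcal B_\eta$. Homomorphisms of abelian schemes likewise extend uniquely from $\eta$. For existence, it therefore suffices to show that $A=\AbC_{X_\eta/\eta}$ extends to an abelian $S$-scheme.

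A miniversal cycle on $A\times X_\eta$ induces, for every prime $\ell$, a Galois-equivariant map
\[
V_\ell A\longrightarrow H^{2i-1}(X_{\bar\eta},\Q_\ell(i)).
\]
This map is injective. Indeed, by Theorem~\ref{T:1} we may check this over $\C$. There, by Theorem~\ref{T:2}, it is a nonzero multiple of the inclusion of $N^{i-1}H^{2i-1}$. By smooth proper base change and the N\'eron--Ogg--Shafarevich criterion, $A$ has good reduction at every codimension-one point of $S$. This suffices when $\dim S=1$. When $S$ is a $\Q$-scheme, an abelian scheme on the complement of a closed subset of codimension at least two extends to $S$ \cite[V, Cor.~6.8]{FC}.

The generic fiber of $\AbC_{X/S}$ is thus $\AbC_{X_\eta/\eta}$. Hence (i) follows from Theorem~\ref{T:1}, and (ii) from Theorems~\ref{T:1} and~\ref{T:2}.

For (iii), both the algebraic representative \cite[Thm.~1]{ACMV} and $\AbC$ commute with extensions of fields of characteristic zero. So it is enough to compare them over $\C$. There, for $i=1,2,d$, the Abel--Jacobi map is the algebraic representative \cite[Thm.~C]{Mur}, and it is Chow-regular by Proposition~\ref{P:AJ}.
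\end{proof}

\end{document}
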